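\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\glb}{\mathrm{glb}}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\AT}{\mathcal{A}}
\newcommand{\FT}{\mathcal{F}}
\newcommand{\RT}{\mathcal{R}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{An elementary computation of the prime spectrum\\ of the Leavitt path algebra of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Abrams, Aranda Pino, Mesyan, and Smith attached a graph $E_P$ to each partially ordered set $P$, and proved that the prime spectrum of the Leavitt path algebra $L_K(E_P)$ is isomorphic to a certain extension $\AT(P)$ of $P$. We give a short proof of this theorem, for all posets and all fields, directly from the defining relations of the algebra. One computation shows that every ideal is generated by vertices, after which both $\Spec(L_K(E_P))$ and $\AT(P)$ are seen to be the poset of filters of $P$. No structure theory of Leavitt path algebras is used.
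\end{abstract}

Which partially ordered sets occur as the set $\Spec(R)$ of prime ideals of a ring $R$, ordered by inclusion? The commutative case of this question is classical (e.g.,~\cite{Hochster, Kap}). For general rings, Abrams, Aranda Pino, Mesyan, and Smith~\cite{AAMS} found a large supply of such posets. From an arbitrary poset $P$ they build a graph $E_P$, along with a poset $\AT(P)$ in which each downward directed subset of $P$ without a least element acquires a new greatest lower bound. Their main result~\cite[Theorem 18]{AAMS} is that $\Spec(L_K(E_P)) \cong \AT(P)$ for every field $K$. (For subsequent work on totally ordered spectra, see~\cite{AGMR}.)

The proof in~\cite{AAMS} rests on Rangaswamy's classification of the prime ideals of an arbitrary Leavitt path algebra~\cite[Theorem 3.12]{Ranga}. One could start instead from Tomforde's classification of the graded ideals and his criterion for all ideals to be graded (\cite[Theorems 5.7 and 6.16]{Tomforde}; see~\cite{AAS} for uncountable graphs). The corresponding route for $C^*$-algebras is taken by Eilers, Ruiz, and S{\o}rensen~\cite[Section 2]{ERS}, to describe the ideals for a class of graphs that includes the countable $E_P$. Both algebraic routes depend on a substantial theory, including a uniqueness theorem and the presentation of graded quotients as Leavitt path algebras of other graphs. Our purpose is to show that all of this can be replaced by one short computation (Lemma~\ref{key}) and the action of the algebra on paths. We need no grading, no basis of the algebra, no quotient graphs, and no uniqueness theorem. References are given for credit only; no proof below depends on them.

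After fixing notation in Section~\ref{prelim}, we describe all the ideals of $L_K(E_P)$ (Proposition~\ref{lattice}), and then pick out the prime ones (Corollary~\ref{primes}). The theorem of Abrams, Aranda Pino, Mesyan, and Smith follows in Section~\ref{mainsection} (Theorem~\ref{main}). In the last section, which is not needed for that theorem, we also recover their characterization of the posets of the form $\AT(P)$ (Theorem~\ref{char}).

\section{Posets, graphs, and Leavitt path algebras}\label{prelim}

Throughout, $K$ is a field and $(P,\leq)$ is a nonempty poset, of any cardinality.

\bigskip

\noindent
\textbf{\large{Posets}}
\smallskip

For $S \subseteq P$ put $\up S = \{p \in P \mid s \leq p \text{ for some } s \in S\}$. We call $S$ an \emph{upper set} if $S = \up S$, and \emph{downward directed} if $S \neq \emptyset$ and any two elements of $S$ have a common lower bound in $S$. A \emph{filter} is a downward directed upper set; for instance, $\up S$ is a filter whenever $S$ is downward directed. We write $\FT(P)$ for the set of filters of $P$, partially ordered by \emph{reverse} inclusion.

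\bigskip

\noindent
\textbf{\large{The graph $E_P$}}
\smallskip

The vertices of the directed graph $E_P$ are the elements of $P$. There are countably infinitely many edges from $p$ to $q$ if $p > q$, and none otherwise. (The vertex $p$ is called $v_p$ in~\cite{AAMS}.) We denote the source, range, and length of a path $\alpha$ by $\so(\alpha)$, $\ra(\alpha)$, and $|\alpha|$, and regard vertices as paths of length $0$. Thus there is a path from $p$ to $q$ exactly when $p \geq q$. A path $\alpha$ is a \emph{prefix} of a path $\gamma$ if $\gamma = \alpha\delta$ for some path $\delta$, possibly of length $0$, with $\so(\delta) = \ra(\alpha)$.

\bigskip

\noindent
\textbf{\large{The algebra $L_K(E_P)$}}
\smallskip

The \emph{Leavitt path algebra} $L = L_K(E_P)$ is the $K$-algebra, not necessarily unital, with a generator $p$ for each vertex, generators $e$ and $e^*$ for each edge, and relations
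\begin{equation}\label{rel}
pq = \delta_{p,q}\,p, \quad \so(e)e = e = e\ra(e), \quad \ra(e)e^* = e^* = e^*\so(e), \quad e^*f = \delta_{e,f}\,\ra(e),
\end{equation}
for all vertices $p,q$ and edges $e,f$. (The general definition imposes one more relation at each vertex emitting a finite nonzero number of edges, but $E_P$ has no such vertex.)

Put $p^* = p$ for a vertex $p$, and $(e_1 \cdots e_n)^* = e_n^* \cdots e_1^*$. Cancelling one edge at a time, we find that for any paths $\alpha$ and $\gamma$,
\begin{equation}\label{cancel}
\alpha^*\gamma =
\begin{cases}
\delta & \text{if } \gamma = \alpha\delta,\\
\delta^* & \text{if } \alpha = \gamma\delta,\\
0 & \text{if neither path is a prefix of the other.}
\end{cases}
\end{equation}
It follows that $L$ is spanned by the \emph{monomials} $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths with $\ra(\alpha) = \ra(\beta)$. In particular, each $x \in L$ satisfies $x = ux$ for some finite sum $u$ of vertices. Then $kx = (ku)x$ for $k \in K$, so all (two-sided) ring ideals of $L$ are $K$-subspaces. As usual, an ideal $I \neq L$ is \emph{prime} if, for ideals $A$ and $B$, the inclusion $AB \subseteq I$ forces $A \subseteq I$ or $B \subseteq I$.

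\section{Ideals and prime ideals}

The following lemma is the heart of the proof. Its ingredients are familiar. Simplifying an element by multiplying it by paths is the method of the Reduction Theorem~\cite[Theorem 2.2.11]{AAS}, while idempotents of the form $v - \sum ee^*$ and the use of a spare edge are standard devices in graph algebras, going back to the study of $\mathcal{O}_\infty$ in~\cite{Cuntz}. Mesyan and Mitchell~\cite[Section 4]{MM} argue in a related way for congruences on graph inverse semigroups. Here these devices are combined so as to apply to any ideal directly, with no need to identify a quotient algebra.

\begin{lemma}\label{key}
Every ideal $I$ of $L$ is generated by the vertices that it contains.
\end{lemma}

\begin{proof}
Let $J \subseteq I$ be the ideal generated by these vertices, and suppose that there is some $x \in I \setminus J$. Write $x$ as a linear combination of monomials, and discard the terms $\alpha\beta^* = \alpha\,\ra(\alpha)\beta^*$ with $\ra(\alpha) \in I$, which lie in $J$. We may thus assume that
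$$x = \sum_{i=1}^n k_i\alpha_i\beta_i^*,$$
where $n \geq 1$, the $k_i \in K$ are nonzero, the pairs $(\alpha_i,\beta_i)$ are distinct, and no $\ra(\alpha_i)$ is in $I$. Number the terms so that $|\alpha_1| + |\beta_1|$ is least. Let $v = \ra(\alpha_1) = \ra(\beta_1)$, let $X$ be the finite set of edges with source $v$ that occur in some $\alpha_i$ or $\beta_i$, and put
$$w = v - \sum_{e \in X} ee^*.$$
By~\eqref{rel} we have $we = 0 = e^*w$ for all $e \in X$, and hence $wvw = w^2 = w$.

If $\alpha_i = \alpha_1\delta$ with $|\delta| > 0$, then $\delta$ begins with an edge of $X$, and so $w\alpha_1^*\alpha_i = w\delta = 0$. In view of~\eqref{cancel}, this shows that $w\alpha_1^*\alpha_i = 0$ unless $\alpha_i$ is a prefix of $\alpha_1$. Symmetrically, $\beta_i^*\beta_1w = 0$ unless $\beta_i$ is a prefix of $\beta_1$. Since $|\alpha_1| + |\beta_1|$ is least and the pairs are distinct, both prefix conditions hold only for $i = 1$. Therefore
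$$w\alpha_1^*\, x\, \beta_1 w = k_1 w,$$
and so $w \in I$.

For each $e \in X$ there are infinitely many edges from $v$ to $\ra(e)$, so we can choose one, $f$, outside $X$. Then $wf = f$, whence $e = ef^*f = ef^*wf \in I$. It follows that $\ra(\alpha_1) = v = w + \sum_{e \in X} ee^* \in I$, a contradiction.
\end{proof}

For an ideal $I$ of $L$, let
$$U(I) = \{p \in P \mid p \notin I\}.$$
The next statement is a special case of the theorems of Tomforde mentioned above. To prove it we need only Lemma~\ref{key} and the usual representation on the space of paths (cf.~\cite{FR}).

\begin{proposition}\label{lattice}
The map $I \mapsto U(I)$ is a bijection from the ideals of $L$ to the upper sets of $P$. Moreover, $I \subseteq J$ if and only if $U(I) \supseteq U(J)$.
\end{proposition}

\begin{proof}
The last assertion, and with it injectivity, is immediate from Lemma~\ref{key}. If $p \in I$ and $p > q$, then $q = e^*pe \in I$, where $e$ is any edge from $p$ to $q$. So $U(I)$ is an upper set.

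Given an upper set $F$, let $V$ be the $K$-space with a basis vector $b_\gamma$ for each path $\gamma$ such that $\ra(\gamma) \in F$. Let the generators of $L$ act on $V$ by
$$p\, b_\gamma = b_\gamma \ \text{ if } \so(\gamma) = p, \qquad e\, b_\gamma = b_{e\gamma} \ \text{ and } \ e^* b_{e\gamma} = b_\gamma \ \text{ if } \so(\gamma) = \ra(e),$$
each generator sending all other basis vectors to $0$. The relations~\eqref{rel} hold on every basis vector, so we obtain a homomorphism $L \to \mathrm{End}_K(V)$. Let $I$ be its kernel. A vertex $p$ acts as a nonzero map exactly when some path leads from $p$ into $F$. Hence $U(I) = \up F = F$.
\end{proof}

\begin{corollary}\label{primes}
An ideal $I$ of $L$ is prime if and only if $U(I)$ is a filter. Consequently, $U$ restricts to an order-isomorphism $\, \Spec(L) \to \FT(P)$.
\end{corollary}

\begin{proof}
A vertex, being idempotent, lies in a product $AB$ of ideals if and only if it lies in both $A$ and $B$. Thus $U(AB) = U(A) \cup U(B)$. Also $U(L) = \emptyset$. So, by Proposition~\ref{lattice}, $I$ is prime if and only if $F = U(I)$ is nonempty and, for all upper sets $U_1$ and $U_2$,
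\begin{equation}\label{irred}
F \not\subseteq U_1 \ \text{ and } \ F \not\subseteq U_2 \quad \Longrightarrow \quad F \not\subseteq U_1 \cup U_2.
\end{equation}
If $F$ is downward directed, then~\eqref{irred} holds, since a common lower bound in $F$ of $p_1 \in F \setminus U_1$ and $p_2 \in F \setminus U_2$ lies in neither $U_1$ nor $U_2$. Conversely, given $p_1,p_2 \in F$, applying~\eqref{irred} to the upper sets $U_i = \{q \in P \mid q \not\leq p_i\}$ produces a common lower bound of $p_1$ and $p_2$ in $F$.
\end{proof}

\section{The poset $\AT(P)$ and the spectrum of $L_K(E_P)$}\label{mainsection}

We now recall the poset introduced in~\cite[Definitions 14 and 15]{AAMS}.

\begin{definition}\label{Adef}
For nonempty $S,T \subseteq P$, write $S \preceq T$ if each element of $T$ is greater than or equal to some element of $S$. Let $[S]$ be the class of all $T$ with $S \preceq T \preceq S$. The set $\AT(P)$ consists of $P$ together with one new element $x_{[S]}$ for each class $[S]$ of a downward directed set $S \subseteq P$ having no least element. For $p,q \in P$ and such sets $S,T$, the relation $\leq_\AT$ is given by the following rules.
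\begin{enumerate}
\item[(a)] $p \leq_\AT q$ if and only if $p \leq q$.
\item[(b)] $p \leq_\AT x_{[T]}$ if and only if $p \leq t$ for all $t \in T$.
\item[(c)] $x_{[S]} \leq_\AT q$ if and only if $s \leq q$ for some $s \in S$.
\item[(d)] $x_{[S]} \leq_\AT x_{[T]}$ if and only if $S \preceq T$. \hfill $\Box$
\end{enumerate}
\end{definition}

To finish the proof of the main theorem, it remains only to recognize $\AT(P)$ as $\FT(P)$.

\begin{theorem}[Abrams, Aranda Pino, Mesyan, Smith]\label{main}
For every poset $P$ and every field $K$, the relation $\, \leq_\AT$ is a partial order on $\AT(P)$, and
$$(\Spec(L_K(E_P)), \subseteq) \ \cong \ (\FT(P), \supseteq) \ \cong \ (\AT(P), \leq_\AT).$$
\end{theorem}

\begin{proof}
The first isomorphism is Corollary~\ref{primes}. For the second, note that $S \preceq T$ if and only if $\up S \supseteq \up T$, so that $[S] = [T]$ if and only if $\up S = \up T$. We can therefore define $\theta : \AT(P) \to \FT(P)$ by
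$$\theta(p) = \up\{p\}, \qquad \theta(x_{[S]}) = \up S.$$
This sends $P$ bijectively onto the filters that have a least element. It sends the new elements bijectively onto the remaining filters, since a least element of $\up S$ would be a least element of $S$, and a filter $F$ with no least element equals $\theta(x_{[F]})$. So $\theta$ is a bijection.

The conditions in (a)--(d) say, respectively, that $\{p\} \preceq \{q\}$, $\{p\} \preceq T$, $S \preceq \{q\}$, and $S \preceq T$. Thus $a \leq_\AT b$ if and only if $\theta(a) \supseteq \theta(b)$, for all $a,b \in \AT(P)$. Hence $\leq_\AT$ is a partial order, and $\theta$ is an order-isomorphism.
\end{proof}

By Lemma~\ref{key}, the prime ideal corresponding to $a \in \AT(P)$ is $\langle P \setminus \theta(a) \rangle$, so the isomorphism is the same as the one constructed in~\cite{AAMS}. We also recover~\cite[Proposition 13]{AAMS}.

\begin{corollary}
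The map $p \mapsto \langle P \setminus \up\{p\} \rangle$ is an order-embedding of $P$ in $\, \Spec(L_K(E_P))$. It is onto if and only if $P$ satisfies the descending chain condition.
\end{corollary}

\begin{proof}
Under Theorem~\ref{main} this map becomes the inclusion $P \subseteq \AT(P)$, which is onto exactly when every downward directed subset of $P$ has a least element. That fails if $P$ has an infinite descending chain. Otherwise each downward directed subset has a minimal element, which must be least.
\end{proof}

\section{Posets of the form $\AT(P)$}

Filters also give a quick proof of the characterization in~\cite[Theorem 27]{AAMS}. Once all orders are reversed, $\FT(P)$ is the \emph{ideal completion} of domain theory, and the arguments in this section become the standard proof that the ideal completions of posets are precisely the algebraic domains (see~\cite[Section 2.2]{AJ}). The notation is that of~\cite{AAMS}.

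\begin{definition}
Write $\glb(S)$ for the greatest lower bound of $S$ in $P$, when there is one. Let $\RT(P)$ consist of those $p \in P$ that are not of the form $\glb(S)$ with $S$ downward directed and having no least element. We consider three conditions on $P$, in each of which $S$ ranges over the downward directed subsets of $P$.
\begin{enumerate}
\item[] (GLB) \ $\glb(S)$ exists.
\item[] (DC) \ If $\glb(S)$ exists and $\glb(S) \leq p \in \RT(P)$, then $p \in \up S$.
\item[] (DD) \ If $\glb(S)$ exists, then it equals $\glb(T)$ for some downward directed $T \subseteq \RT(P)$. \hfill $\Box$
\end{enumerate}
\end{definition}

\begin{lemma}\label{RA}
For any poset $Q$ we have $\RT(\AT(Q)) = Q$, and $\AT(Q)$ satisfies \emph{GLB}, \emph{DC}, and \emph{DD}.
\end{lemma}

\begin{proof}
We use $\theta$ to work in $\FT(Q)$, where $Q$ becomes the set of \emph{principal} filters $\up\{q\}$. The union of a downward directed subset $\mathcal{S}$ of $(\FT(Q), \supseteq)$ is a filter, and is therefore $\glb(\mathcal{S})$. This gives GLB.

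If $\bigcup \mathcal{S} \supseteq \up\{q\}$, then some $F \in \mathcal{S}$ contains $q$, and so $F \supseteq \up\{q\}$. In particular, if $\bigcup \mathcal{S} = \up\{q\}$, then this $F$ is the least element of $\mathcal{S}$. So principal filters lie in $\RT(\FT(Q))$, and have the property required in DC.

On the other hand, every filter $F$ is the greatest lower bound of the downward directed set $\{\up\{q\} \mid q \in F\}$, which has a least element only if $F$ is principal. Hence $\RT(\FT(Q))$ consists exactly of the principal filters, and both DC and DD follow.
\end{proof}

\begin{theorem}[Abrams, Aranda Pino, Mesyan, Smith]\label{char}
For a poset $P$, each of the following statements implies the others.
\begin{enumerate}
\item[$(1)$] $P \cong \AT(\RT(P))$.
\item[$(2)$] $P \cong \AT(Q)$ for some poset $Q$.
\item[$(3)$] There is a poset $Q$ such that $P \cong \Spec(L_K(E_Q))$ for every field $K$.
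\item[$(4)$] $\RT(\AT(P)) \cong \AT(\RT(P))$.
\item[$(5)$] \emph{GLB}, \emph{DC}, and \emph{DD} hold in $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives (2) $\Leftrightarrow$ (3), Lemma~\ref{RA} gives (1) $\Leftrightarrow$ (4) and (2) $\Rightarrow$ (5), and (1) $\Rightarrow$ (2) is trivial.

Assume (5), and put $Q = \RT(P)$. By GLB, taking greatest lower bounds in $P$ defines an order-preserving map $\glb : \FT(Q) \to P$. By DC, each filter $F$ of $Q$ equals $\{q \in Q \mid \glb(F) \leq q\}$, so $\glb(F) \leq \glb(G)$ implies $F \supseteq G$. By DD applied to $\{p\}$, each $p \in P$ is $\glb(T)$ for some downward directed $T \subseteq Q$, and then $p$ is also the greatest lower bound of the filter $Q \cap \up T$ of $Q$. Thus $P \cong \FT(Q) \cong \AT(Q)$, which is (1).
\end{proof}

\end{document}
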